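\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\DL}{\textsc{Dual}}
\newcommand{\LDL}{\textsc{Lattice-Dual}}
\newcommand{\SR}{\textsc{Search}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{On a Short Proof of Quasi-Polynomial Dualization\\ over Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ ideals and $k$ filters of a poset $P$, each of the ideals meeting each of the
filters, the dualization problem asks for an ideal of $P$ that meets all the given filters
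and contains none of the given ideals. \citet{E22} showed that the problem can be solved in
time $(m+k)^{o(\log(m+k))}\poly(|P|)$, and hence that dualization over distributive lattices
is quasi-polynomial. We give a short, self-contained proof of this theorem. Our algorithm
branches on an arbitrary element shared by an ideal and a filter that are not yet dealt with.
It needs neither frequent elements nor balanced sets, and it never modifies the poset or the
two families.
\end{abstract}

\section{Introduction}\label{intro}

Let $(P,\preceq)$ be a finite poset. An \emph{ideal} is a subset of $P$ closed under going
down, and a \emph{filter} is a subset closed under going up. For $S\subseteq P$, write
$\overline S:=P\setminus S$, and let $S^-$ and $S^+$ be the smallest ideal and the smallest
filter containing $S$. We abbreviate $\{p\}^-$ and $\{p\}^+$ to $p^-$ and $p^+$.
Complementation exchanges ideals with filters.

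\medskip

Throughout, $\cI$ is a family of $m$ ideals and $\cF$ is a family of $k$ filters of $P$ with
\begin{equation}\label{cross}
I\cap F\neq\emptyset\qquad\text{for every } (I,F)\in\cI\times\cF,
\end{equation}
and $n:=|P|$. A \emph{witness} is an ideal $X$ of $P$ that meets every member of $\cF$ and
contains no member of $\cI$. The pair $(\cI,\cF)$ is \emph{dual} if it has no witness. We
study the following problem.
\begin{itemize}
\item[] \DL$(P,\cI,\cF)$: Given $P$, $\cI$ and $\cF$ satisfying \eqref{cross}, output a
witness, or report that $(\cI,\cF)$ is dual.
\end{itemize}

If $P$ is an antichain, this is the hypergraph transversal problem, for which \citet{FK96}
gave two quasi-polynomial algorithms, known as A and B. Algorithm~A relies on the existence
of a frequent element. \citet{BK17} carried it over to arbitrary posets, with running time
$2^{O(n^{0.67}\log^3(m+k))}$, and asked for a quasi-polynomial bound. \citet{E22} supplied
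one by generalizing a different hypergraph algorithm \citep{E08}, based on balanced sets.
His result is the theorem below, and we know of no other proof of it.\footnote{The exponent
in Theorem~1 of \citet{E22} is printed as $o(m+k)$. The analysis and the corollaries in that
paper give the stronger bound stated here.} For hypergraphs, the exponent has recently been
lowered to $O(\sqrt{\log(m+k)/\log\log(m+k)})$ by a considerably longer argument
\citep{EGR26}, which is optimal under the Exponential Time Hypothesis \citep{KKW26}. We do not
use these two results, and we do not claim that exponent for posets.

\begin{theorem}[\citealp{E22}]\label{main}
There is a deterministic algorithm for \DL$(P,\cI,\cF)$ with running time
\[
(m+k)^{O(\log(m+k)/\log\log(m+k))}\poly(n)=(m+k)^{o(\log(m+k))}\poly(n).
\]
\end{theorem}

The original proof computes the high-degree elements of both families, splits on one of them
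if it can, and otherwise constructs a balanced ideal or filter and decomposes the instance
over it. Each recursive call gets a new poset, new families and new thresholds. We show that
none of this is needed: an \emph{arbitrary} element of an intersection $I\cap F$ will do, and
one threshold serves for the whole recursion.

The branching rules themselves are not new. On an antichain they are, up to minor details,
the rules of Algorithm~B of \citet{FK96}. Choosing among them by frequencies, and measuring
progress by the product of the sizes of the two families, are also ideas from that paper;
for extensions to products of chains and of lattices, see \citet{BEGKM02} and \citet{E09}.
Over posets, our rule (R1) is due to \citet{BK17}, and (R2) and (R3) correspond to the cases
$S=\overline{p^+}$ and $S=\overline{p^-}$ of Propositions~4 and~5 of \citet{E22}. Our
contribution is the observation that these one-element cases already suffice, so that
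Algorithm~B works over every poset, together with a short analysis.

Section~\ref{lattices} translates Theorem~\ref{main} into the language of lattices. The proof
occupies Sections~\ref{decomp} and~\ref{algo}, and relies on no outside result.

\section{Consequences for distributive lattices}\label{lattices}

Let $L$ be a finite lattice, and let $\cA,\cB\subseteq L$ be antichains with $a\not\preceq b$
for every $(a,b)\in\cA\times\cB$.
\begin{itemize}
\item[] \LDL$(L,\cA,\cB)$: Output an $x\in L$ with $a\not\preceq x$ and $x\not\preceq b$ for
all $a\in\cA$ and $b\in\cB$, or report that there is none.
\end{itemize}
Let $P$ be the poset of join-irreducible elements of $L$, and put
$J(x):=\{p\in P: p\preceq x\}$. If $L$ is distributive, then by the theorem of \citet{B37},
$J$ is an order isomorphism from $L$ onto the ideals of $P$ ordered by inclusion. Thus
$x\not\preceq y$ exactly when $J(x)$ meets the filter $\overline{J(y)}$. The families
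$\cI:=\{J(a):a\in\cA\}$ and $\cF:=\{\overline{J(b)}:b\in\cB\}$ therefore satisfy
\eqref{cross}, and $x$ is a valid output exactly when $J(x)$ is a witness. Moreover, the poset
of join-irreducibles of a product of lattices is the disjoint union of those of the factors.
So Theorem~\ref{main} gives the following.

\begin{corollary}[\citealp{E22}]
Let $L$ be a distributive lattice, given either by its poset of $n$ join-irreducibles, with
each element $x$ encoded by $J(x)$, or as a product of explicitly listed lattices of total
size $n$. Then \LDL$(L,\cA,\cB)$ can be solved within the time bound of Theorem~\ref{main},
with $m=|\cA|$ and $k=|\cB|$.
\end{corollary}

\section{Decomposition rules on a single element}\label{decomp}

A \emph{subproblem} is any pair $(A,B)$ of subsets of $P$. A \emph{solution} of $(A,B)$ is a
witness $X$ with $A\subseteq X$ and $B\cap X=\emptyset$; thus the solutions of
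$(\emptyset,\emptyset)$ are all the witnesses. An ideal $I\in\cI$ is \emph{active} in $(A,B)$
if $I\cap B=\emptyset$, and a filter $F\in\cF$ is \emph{active} if $F\cap A=\emptyset$. The
\emph{volume} of $(A,B)$ is the number of active ideals times the number of active filters.
These notions are symmetric: we may reverse the order of $P$ while exchanging $\cI$ with
$\cF$, $A$ with $B$, and $X$ with $\overline X$.

\medskip

At volume zero there are only two candidates to test.

\begin{proposition}\label{zero}
If $(A,B)$ has volume zero and has a solution, then $A^-$ or $\overline{B^+}$ is a witness.
\end{proposition}

\begin{proof}
Let $X$ be a solution. By symmetry, assume that no filter is active. Then $A^-$ meets every
member of $\cF$, because $A$ does. It contains no member of $\cI$, because $A^-\subseteq X$.
\end{proof}

Now let $(A,B)$ have volume $v>0$. Take any active ideal $I_0$ and any active filter $F_0$.
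By \eqref{cross} there is an element $p\in I_0\cap F_0$; we call it a \emph{pivot}. Let
$\alpha>0$ be the fraction of the active ideals that contain $p$, and let $\beta>0$ be the
fraction of the active filters that contain $p$. Consider three lists of subproblems:
\begin{align}
&(A,\,B\cup\{p\})\quad\text{and}\quad (A\cup\{p\},\,B);\tag{R1}\\
&(A,\,B\cup\{p\})\quad\text{and}\quad
  \big(A,\,B\cup(F\setminus p^+)\big)\ \text{ for all } F\in\cF;\tag{R2}\\
&(A\cup\{p\},\,B)\quad\text{and}\quad
  \big(A\cup(I\setminus p^-),\,B\big)\ \text{ for all } I\in\cI.\tag{R3}
\end{align}

The idea behind (R2) is to try to remove $p$, and everything above it, from a solution. If
this fails, some filter is to blame, and guessing that filter disposes of all the ideals that
do not contain $p$.

\begin{proposition}\label{rules}
\leavevmode
\begin{enumerate}
\item[(i)] If $(A,B)$ has a solution, then each of the three lists contains a subproblem that
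has a solution.
\item[(ii)] The volumes of $(A,B\cup\{p\})$ and $(A\cup\{p\},B)$ are $(1-\alpha)v$ and
$(1-\beta)v$, respectively. The other $k$ subproblems in \textup{(R2)} have volume at most
$\alpha v$ each, and the other $m$ subproblems in \textup{(R3)} have volume at most $\beta v$
each.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we need only consider (R1) and (R2).

(i) Let $X$ be a solution of $(A,B)$. It solves one of the two subproblems in (R1). For (R2),
consider the ideal $X':=X\setminus p^+$. It contains no member of $\cI$ and is disjoint from
$B\cup\{p\}$. It contains $A$, since $p^+\subseteq F_0$ and $F_0\cap A=\emptyset$. So if $X'$
meets every member of $\cF$, then it solves $(A,B\cup\{p\})$. Otherwise
$X\cap(F\setminus p^+)=X'\cap F=\emptyset$ for some $F\in\cF$, and then $X$ solves
$(A,B\cup(F\setminus p^+))$.

(ii) Enlarging $B$ does not affect the active filters, and adding $p$ to $B$ deactivates
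exactly those active ideals that contain $p$. Next, let $I$ be active in
$(A,B\cup(F\setminus p^+))$. Then $I$ is active in $(A,B)$, and $I\cap F\subseteq p^+$. By
\eqref{cross}, $I$ has an element $q\succeq p$. Since $I$ is an ideal, $p\in I$.
\end{proof}

\section{The quasi-polynomial algorithm}\label{algo}

Fix, once and for all, the least integer $c\ge2$ with
\begin{equation}\label{defc}
c^{\,c-1}\ge\max\{m,k\}.
\end{equation}
We run Algorithm~\ref{alg} on $(\emptyset,\emptyset)$, and report that $(\cI,\cF)$ is dual if
it ends without output.

\begin{algorithm}[!htb]
\caption{\SR$(A,B)$}\label{alg}
\begin{algorithmic}[1]
\If{$(A,B)$ has volume zero}
  \State if $A^-$ or $\overline{B^+}$ is a witness, output it and stop the whole computation
\Else
  \State choose any pivot $p$, and compute $\alpha$ and $\beta$
  \State take the list (R2) if $\alpha<1/c$; otherwise (R3) if $\beta<1/c$; otherwise (R1)
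  \State call \SR\ on every subproblem in the list
\EndIf
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Correctness.}~
We have $\alpha,\beta>0$, and (R2) or (R3) is used only when $\alpha<1$ or $\beta<1$,
respectively. By Proposition~\ref{rules}(ii), the volume therefore drops strictly in every
recursive call, and the recursion has depth at most $mk$. Whatever is output is a witness.
Conversely, if a witness exists, then Proposition~\ref{rules}(i) leads from
$(\emptyset,\emptyset)$ down the recursion tree to a subproblem of volume zero that has a
solution. By Proposition~\ref{zero}, a witness is output there, unless one was output earlier.

\bigskip

\noindent\textbf{Analysis of running time.}~
Consider a call of volume $v>0$, and let $v_1,v_2,\dots$ be the volumes in its list. We claim
that
\begin{equation}\label{key}
\sum_i (v_i/v)^c\le 1.
\end{equation}

\noindent\emph{Rule} (R1): Here $\alpha,\beta\ge1/c$, so the sum is at most
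$2(1-1/c)^c\le 2/e<1$.

\medskip

\noindent\emph{Rule} (R2): Here $\alpha<1/c$, so $k\alpha^{c-1}\le1$ by \eqref{defc}. The sum
is at most $(1-\alpha)^c+k\alpha^c\le(1-\alpha)+\alpha=1$.

\medskip

\noindent\emph{Rule} (R3): The same, with $\beta$ and $m$ in place of $\alpha$ and $k$.

\medskip

It follows by induction on $v$ that the recursion tree of a call of volume $v$ has at most
$v^{c+1}$ nodes of positive volume. This is clear for $v=0$. For $v\ge1$ we have
$v_i\le v-1$, so by \eqref{key} the number of such nodes is at most
\[
1+\sum_i v_i^{c+1}\le 1+(v-1)\sum_i v_i^c\le 1+(v-1)v^c\le v^{c+1}.
\]
The root has volume $mk$. Each node has at most $\max\{m,k\}+1$ children and costs time
polynomial in $n$, $m$ and $k$. The total time is thus $(m+k)^{2c+O(1)}\poly(n)$. Finally, if
$c>2$, then $(c-1)^{c-2}<m+k$ by the minimality of $c$. Hence
$c=O(\log(m+k)/\log\log(m+k))$, and Theorem~\ref{main} is proved.\qed

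\bigskip

Nothing is lost against the explicit estimate in \citet{E22}, which is $(mk)^{\chi}$ calls,
where $(\chi/2)^\chi=mk\ge1$. Indeed, $\chi\ge2$ and
$\chi^{\chi-1}=mk\cdot2^\chi/\chi\ge\max\{m,k\}$, so $c\le\lceil\chi\rceil$, and our bound is
no larger up to a polynomial factor. Since the recursion has depth at most $mk$, the algorithm
also runs in polynomial space.

\end{document}
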